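\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\su}{\mathbb{S}}
\newcommand{\ui}{\mathbf{i}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\thb}{\overline{\vartheta}}
\newcommand{\Db}{\overline{\Delta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\End}{End}

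\begin{document}

\title[Cauchy formulas without axial symmetry]{Noncommutative Cauchy integral formulas\\ without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove axial symmetry from the Cauchy integral formula on a real alternative *-algebra. The slice regular Cauchy kernel can be kept if one introduces an index, which is a slice function. Our main result is an explicit new kernel which needs no index. It does not depend on the domain, it reproduces slice regular functions from their boundary values alone, and it gives a Cauchy--Pompeiu formula for all $C^1$ functions, slice or not. It exists on every hypercomplex subspace of dimension at least four, and we prove that no such kernel exists in dimension three. As an application, we obtain series expansions on the whole circular hull of a nonsymmetric domain.
\end{abstract}

\maketitle

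\section{Introduction}

The classical Cauchy formula recovers a holomorphic function from its values on the boundary of a domain of any shape, by means of a kernel which is the same for all domains. We look for a formula with these features for the slice regular functions, introduced on the quaternions $\HH$ in \cite{GenStr07} and on any real alternative *-algebra $\A$ in \cite{GhiPer11}.

These functions are usually studied on circular (or axially symmetric) sets $\Omega_D$, obtained by placing a copy $D_J$ of a conjugation invariant set $D\subseteq\C$ in every complex plane $\C_J$ of $\A$. Extending earlier results (cf.\ \cite{ColGenSab10,GhiPer11}), Ghiloni, Perotti and Recupero \cite[Theorem 3.5]{GPR} proved that a slice function $f$ of class $C^1$ satisfies
\begin{equation}\label{eq:GPR}
f(x)=\frac1{2\pi}\int_{\partial D_J}\big[C_y\cdot(J^{-1}\de y\,f(y))\big](x)
-\frac1\pi\int_{D_J}\Big[C_y\cdot\frac{\partial f}{\partial y^c}(y)\Big](x)\de\alpha\de\beta
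\end{equation}
for all $x\in\Omega_D$. Here $y=\alpha+\beta J$, $C_y$ is the slice regular Cauchy kernel and the dot is the slice product (see Section \ref{S:prel}). For associative algebras, a version with integration over a circular hypersurface is given in \cite{GhiPer13}. Cauchy formulas for related classes of functions can be found in \cite{GhiSto,HRX,HSX}.

Symmetry is essential in \eqref{eq:GPR}. For instance, take $\A=\HH$ and $f=1$, and replace $D_J$ by a small disk of $\C_i$ centered at $i$. At $x=j$ the right hand side is then $(1+k)/2$.

Several authors have worked on nonsymmetric domains in $\HH$. Gentili and Stoppato \cite[\S11]{GenSto21} obtain local formulas by means of local extensions of $f$. A Borel--Pompeiu type formula for a global differential operator appears in \cite{GonGon}, and Altavilla \cite{Alt} proves a residue formula on noncircular domains with a volume correction. The closest result to ours is due to Perotti \cite[Theorem 12]{Per}. His formula has domain independent kernels and holds on noncircular open sets $U\subset\HH$. However, $f$ must be slice regular on a circular neighborhood of $\overline U$, and the integrand contains a second function besides $f$, namely the spherical derivative of a primitive of $f$.

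We prove two formulas. The first one (Theorem \ref{T:index}) extends \eqref{eq:GPR} to noncircular sets and to averages over the planes $\C_J$. Its left hand side is $\Ind\cdot f$, where the slice function $\Ind$ plays the role of the winding number. It contains both \eqref{eq:GPR} and a nonassociative version of the formula of \cite{GhiPer13}.

The second one (Theorem \ref{T:main}) is our main result. For $\A=\HH$ and $f$ slice regular, it says that
\begin{multline}\label{eq:intro}
f(x)=\frac1{4\pi^2}\int_{\partial U}\frac{\bar y-\bar x}{|\im y|^2\,|y-x|^6}
\Big(|\Delta_x(y)|^2\,\nu^\parallel\\
+2\im(y)\,\Delta_x(y)\big(2\langle x^\perp,\nu\rangle+x^\perp\nu^\perp\big)\Big)f(y)\de\sigma(y)
\end{multline}
for every $x\in U$. Here $\nu$ is the outer unit normal, $\Delta_x(y)=y^2-2\re(x)y+|x|^2$, and the superscripts denote the components parallel and orthogonal to the plane $\C_J$ containing $y$. Only the values of $f$ on $\partial U$ appear, and $f$ need not extend to any circular set. The theorem holds on every hypercomplex subspace of dimension at least four of every $\A$, so it covers the octonions $\OO$ and the paravectors of the Clifford algebras $\R_{0,n}$, $n\ge3$. With a volume term, it holds for all $C^1$ functions. Proposition \ref{P:sharp} shows that dimension three must be excluded and that the singularity on the real axis cannot be weakened.

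The model for \eqref{eq:intro} is the Bochner--Martinelli formula. This is suggested by the twistor description of quaternionic slice regular functions in terms of two complex variables \cite{GSS}. The key point is that a slice function solves a first order system along the spheres $\alpha+\beta\su$. The second summand of the kernel uses this system to cancel the divergence of the first.

In Section \ref{S:series} we deduce series expansions, and a slice regular reproducing kernel, on the smallest circular set containing $U$.

\section{Preliminaries}\label{S:prel}

\subsection{Real alternative *-algebras}
We refer to \cite{GhiPer11,GPR} for this subsection and the next. Throughout, $\A$ is a finite dimensional real alternative algebra with unity and with a *-involution $x\mapsto x^c$. We set $t(x):=x+x^c$ and $n(x):=xx^c$, and we assume that $\su_\A:=\{J\in\A: t(J)=0,\ n(J)=1\}$ is not empty. For $J\in\su_\A$, the map $\phi_J(\alpha+\beta i):=\alpha+\beta J$ is an isomorphism of $\C$ onto a subalgebra $\C_J$. The \emph{quadratic cone} $Q_\A$ is the union of these planes. For $x=\alpha+\beta J$ we write $\re x:=\alpha$, $\im x:=\beta J$ and $\su_x:=\alpha+\beta\su_\A$.

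Let $L_a$ denote left multiplication by $a$. Alternativity gives $L_a^2=L_{a^2}$. In particular, $L_J$ is a complex structure on $\A$.

\subsection{Slice functions and slice regular functions}
Let $\A_\C:=\A\otimes_\R\C=\A+\A\ui$. If $D\subseteq\C$ is conjugation invariant, the set $\Omega_D:=\bigcup_J\phi_J(D)$ is called \emph{circular}. A \emph{stem function} is a map $F=F_1+F_2\ui:D\to\A_\C$ with $F(\bar z)=F_1(z)-F_2(z)\ui$. It induces the \emph{slice function}
\[
\II(F)(\phi_J(z)):=F_1(z)+JF_2(z).
\]
The \emph{slice product} is $\II(F)\cdot\II(G):=\II(FG)$. If $D$ is open, $F$ is $C^1$ and $f=\II(F)$, one sets $\partial f/\partial x^c:=\II(\partial F/\partial\bar z)$. On $\C_J$ this function equals $\frac12(\partial_\alpha f+J\partial_\beta f)$. If it vanishes, $f$ is \emph{slice regular}.

For $y\in Q_\A$ let $\Delta_y(x):=x^2-xt(y)+n(y)$. The \emph{Cauchy kernel} $C_y(x):=\Delta_y(x)^{-1}(y^c-x)$ is slice regular on $Q_\A\setminus\su_y$. We need three facts from \cite[\S2 and Lemma 3.4]{GPR}, valid for each $J\in\su_\A$.
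\begin{itemize}
\item[(a)] A slice function on $\su_x$ is determined by its values on $\su_x\cap\C_J$, and its stem function depends linearly on them.
\item[(b)] If $G$ takes values in $\C_J\otimes_\R\C$, then $\II(G)\cdot f=\II(G)f$ on $\C_J$.
\item[(c)] If $x,y\in\C_J$ and $x\notin\su_y$, then $C_y(x)=(y-x)^{-1}$.
\end{itemize}

\subsection{Hypercomplex subspaces}
A \emph{hypercomplex subspace} is a vector subspace $M$ with $\R\subsetneq M\subseteq Q_\A$. Examples are $\HH$, $\OO$ and the paravectors of $\R_{0,n}$. The form $\langle u,v\rangle:=\frac12t(uv^c)$ is a scalar product on $M$, and $\su:=\su_\A\cap M$ is the unit sphere of $\R^\perp\subset M$ (cf.\ \cite{GhiPer13} and \cite[\S2.2]{GhiSto}). We extend this scalar product to $\A$, and write $\bar u:=u^c$ for $u\in M$. Polarizing $L_u^2=-|u|^2$ on $\R^\perp$, we get
\begin{equation}\label{eq:clifford}
L_uL_v+L_vL_u=-2\langle u,v\rangle\qquad\forall u,v\in\R^\perp\subset M.
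\end{equation}

We put $\dim M=m+2$ and denote by $\omega_m$ the area of the $m$-sphere $\su$. A point $y\in M\setminus\R$ is written $y=\alpha+\beta J$ with $\beta>0$ and $J\in\su$. The volume element is $\mathrm dV=\beta^m\de\alpha\de\beta\de J$, and the surface measure $\sigma$ satisfies
\begin{equation}\label{eq:sphere}
\int_{|y-r|=R}\beta^{-m}\de\sigma=\pi\omega_mR\qquad\forall r\in\R,\ R>0.
\end{equation}
Given such a $y$, we split each $v\in M$ as $v^\parallel+v^\perp$, with $v^\parallel\in\C_J$ and $v^\perp\perp\C_J$. We denote by $e_1,\dots,e_m$ an orthonormal basis of $\C_J^\perp\subset M$.

\section{Cauchy integral formula with index}\label{S:index}

In this section $D\subset\C$ is bounded, open and conjugation invariant, and $f=\II(F)$ with $F\in C^1(\overline D;\A_\C)$. Let $V\subseteq\Omega_D\cap\C_J$ be open in $\C_J$, possibly empty, with piecewise $C^1$ boundary oriented by $\phi_J$. We set
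\[
\mathcal C_Vf(x):=\frac1{2\pi}\int_{\partial V}\big[C_y\cdot(J^{-1}\de y\,f(y))\big](x)
-\frac1\pi\int_{V}\Big[C_y\cdot\frac{\partial f}{\partial y^c}(y)\Big](x)\de\alpha\de\beta .
\]
As in \cite{GPR}, slice products are taken in the variable $x$, and $\mathrm dy$ stands for $\gamma'(s)\de s$ along a parametrization $\gamma$ of $\partial V$. We first apply the method of that paper to a nonsymmetric $V$.

\begin{Lem}\label{L:slice}
Consider the stem function
\[
N^J(z):=\tfrac12\chi_V(\phi_J(z))(1-J\ui)+\tfrac12\chi_V(\phi_{-J}(z))(1+J\ui).
\]
If $x\in\Omega_D$ and $\su_x\cap\partial V=\emptyset$, then $\mathcal C_Vf(x)=(\II(N^J)\cdot f)(x)$.
\end{Lem}

\begin{proof}
By (a) and (c) the integrals converge absolutely, and both sides are slice functions on $\su_x$. By (a) we may then assume $x\in\C_J$. On this plane $\II(N^J)=\chi_V$, so the right hand side is $\chi_V(x)f(x)$ by (b). By (b) and (c), $(C_y\cdot a)(x)=(y-x)^{-1}a$ for all $a\in\A$. The claim is thus the classical Cauchy--Pompeiu formula for functions with values in the complex vector space $(\A,L_J)$.
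\end{proof}

\begin{Def}
Let $\mu$ be a compactly supported Borel probability measure on $\su_\A$, invariant under $J\mapsto-J$. For a Borel set $U\subseteq Q_\A$, let $E_z:=\{J\in\su_\A:\phi_J(z)\in U\}$. The \emph{index} of $U$ is the slice function $\Ind:=\II(N)$, where
\[
N(z)=N_1(z)+N_2(z)\ui:=\int_{E_z}(1-J\ui)\de\mu(J).
\]
\end{Def}

\begin{Thm}[Cauchy formula with index]\label{T:index}
Let $U\subseteq\Omega_D$ be a Borel set and let $x=\phi_I(z)\in\Omega_D$. Assume that, for $\mu$-almost every $J$, the set $U_J:=U\cap\C_J$ is open in $\C_J$, and that its boundary is piecewise $C^1$ and disjoint from $\su_x$. Then
\begin{equation}\label{eq:index}
(\Ind\cdot f)(x)=\int_{\su_\A}\mathcal C_{U_J}f(x)\de\mu(J).
\end{equation}
Assume also that $\mu$ is supported in a hypercomplex subspace. Then $\Ind$ has an inverse $\Ind^{-\cdot}$ for the slice product on $\su_x$ if and only if $\mu|_{E_z}$ is not a multiple (possibly zero) of a Dirac mass. In this case
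\[
f=\Ind^{-\cdot}\cdot\int_{\su_\A}\mathcal C_{U_J}f\de\mu(J)\quad\text{on }\su_x,
\qquad
\Ind^{-\cdot}=\II\Big(\frac{N_1-N_2\ui}{N_1^2-|N_2|^2}\Big).
\]
\end{Thm}

\begin{Rem}\
\begin{itemize}
\item[(i)] If $U=\Omega_D$ and $\partial D$ is piecewise $C^1$, then every $x\in\Omega_D$ is allowed and $\Ind=1$ on $\Omega_D$. The measure $\frac12(\delta_J+\delta_{-J})$ gives \eqref{eq:GPR}. The uniform measure on $\su$ gives the volume formula of \cite{GhiPer13}, written in the coordinates $(\alpha,\beta,J)$, without associativity.
\item[(ii)] Let $U$ be any open ball of $M$, with $m\ge1$, and let $\mu$ be uniform on $\su$. If $\su_x$ meets $U$, then $E_z$ is open and nonempty in $\su$, and $\{J\in\su:\phi_J(z)\in\partial U\}$ is contained in a hyperplane section of $\su$. So the theorem recovers $f$ at all such points $x\in Q_\A$.
\end{itemize}
\end{Rem}

\begin{proof}[Proof of Theorem \ref{T:index}]
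Apply Lemma \ref{L:slice} with $V=U_J$ and integrate in $J$. The symmetry of $\mu$ gives $\int N^J\de\mu=N$, whence \eqref{eq:index}.

If $\mu$ is supported in $M$, then $N_1\in\R$ and $N_2\in\R^\perp$. By \eqref{eq:clifford}, for every $w\in\A_\C$,
\[
(N_1\mp N_2\ui)\big((N_1\pm N_2\ui)w\big)=(N_1^2-|N_2|^2)\,w .
\]
Moreover
\[
N_1(z)^2-|N_2(z)|^2=\frac12\int_{E_z}\int_{E_z}|J-J'|^2\de\mu(J)\de\mu(J'),
\]
which vanishes exactly when $\mu|_{E_z}$ is a multiple of a Dirac mass. In that case $N(z)$ is zero or a zero divisor, hence it is not invertible in the alternative algebra $\A_\C$. Otherwise we conclude by taking $w=1$ and $w=F(z)$.
\end{proof}

\section{Local Cauchy integral formula}\label{S:local}

We fix a hypercomplex subspace $M$ of dimension $m+2$. Except in Proposition \ref{P:sharp}, we assume $m\ge2$.

From now on, \emph{a product of elements of $M$ denotes the composition of their left multiplications}. Thus $uva$ means $u(va)$ for $u,v\in M$ and $a\in\A$, and all computations take place in the associative algebra $\End_\R(\A)$. Within a plane $\C_J$ this agrees with the product of $\A$. By \eqref{eq:clifford}, for $u\in M$, $p\in\C_J$ and $v\in\C_J^\perp$,
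\begin{equation}\label{eq:rules}
\bar uu=|u|^2,\qquad vp=\bar pv,\qquad\sum_{k=1}^me_kve_k=(m-2)v.
\end{equation}

Let $f$ be an $\A$-valued $C^1$ function on an open subset of $M$, and let $\partial_vf$ be its derivative along $v$. At $y=\alpha+\beta J$ we define
\[
\thb f:=\tfrac12(\partial_1f+J\partial_Jf),\qquad
\TT_vf:=m\,\partial_vf+v\sum_{k=1}^me_k\partial_{e_k}f\quad(v\in\C_J^\perp).
\]
The operator $\thb$ is the global operator of \cite{GhiPer14} (see also \cite{ColGonSab}). The operator $\TT$ has the form of the twistor operator of spin geometry (cf.\ \cite{BFGK}).

\begin{Lem}\label{L:twistor}
Let $\Omega\subseteq M$ be open and let $f\in C^1(\Omega;\A)$. Then $\TT f=0$ on $\Omega\setminus\R$ in each of the following cases.
\begin{itemize}
\item[(i)] Near each nonreal point, $f$ agrees with a slice function whose stem function is $C^1$.
\item[(ii)] $\thb f=0$ on $\Omega\setminus\R$ and, for all $J\in\su$, each component of $\Omega\cap\C_J$ meets $\R$.
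\end{itemize}
\end{Lem}

\begin{proof}
(i) If $f=F_1+JF_2$ and $b:=F_2/\beta$, then $\partial_vf=vb$ for $v\in\C_J^\perp$. Hence $\TT_vf=m\,vb-m\,vb=0$.

(ii) The function $g(\zeta,J):=f(\phi_J(\zeta))$ is $C^1$ on an open subset of $\C\times\su$. It is holomorphic in $\zeta$ with respect to $L_J$, hence harmonic in $\zeta$. Its derivative in $J$ along $v\in\C_J^\perp$ is $\beta\,\partial_vf(\phi_J(\zeta))$, where $\zeta=\alpha+\beta i$ and $\beta$ now has any sign. This derivative is harmonic in $\zeta$, being a locally uniform limit of harmonic difference quotients. So $\beta\,\TT_vf(\phi_J(\zeta))$ extends harmonically to $\phi_J^{-1}(\Omega)$.

On a ball in $\Omega$ with real center $r$, Taylor expansion in each plane gives $f(y)=\sum_k(y-r)^k\partial_1^kf(r)/k!$, which is a slice function. By (i), our harmonic function vanishes near the real points. It therefore vanishes on each component of $\phi_J^{-1}(\Omega)$.
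\end{proof}

\begin{Def}
For $x,v\in M$ and $y\in M_x:=M\setminus(\R\cup\{x\})$, we write $\Delta:=\Delta_x(y)$ and set
\begin{align*}
G(x,y)&:=\frac{\bar y-\bar x}{\pi\omega_m\,|\im y|^m\,|y-x|^{2m+2}},\\
K(x,y;v)&:=G(x,y)\Big(|\Delta|^mv^\parallel+\frac{2|\Delta|^{m-2}}{m-1}\im(y)\,\Delta\,\big(m\langle x^\perp,v\rangle+x^\perp v^\perp\big)\Big).
\end{align*}
We call $K$ the \emph{local Cauchy kernel} of $M$.
\end{Def}

The operator $K(x,y;v)\in\End_\R(\A)$ is linear in $v$. It is $C^1$ in $y\in M_x$, because $u\mapsto|u|^m$ and $u\mapsto|u|^{m-2}u$ are $C^1$ for $m\ge2$. We abbreviate it to $K(v)$ and regard it as an operator valued vector field in $y$. Its divergence is $\Div K:=\sum_j\partial_{v_j}K(v_j)$, where $(v_j)$ is any fixed orthonormal basis of $M$.

\begin{Lem}\label{L:div}
For every $x\in M$, $\Div K=0$ on $M_x$.
\end{Lem}

\begin{proof}
After a real translation we may assume $\re x=0$, so that $\Delta=y^2+|x|^2$. By continuity we may assume $\Delta\ne0$. Put
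\begin{gather*}
h:=\langle x,J\rangle,\qquad \xi:=x^\perp=x-hJ,\qquad p:=y-hJ,\qquad q:=\bar y-hJ=p-2\beta J,\\
Y:=\bar y-\bar x=\bar p+\xi,\qquad
\rho:=|y-x|^2=|p|^2+|\xi|^2=\alpha^2+\beta^2-2\beta h+|x|^2,\\
W:=\frac{|\Delta|^m}{\rho^{m+1}},\qquad
\Lambda:=J\Db^{-1}=\Lambda_0+\Lambda_1J,\qquad
Z(v):=\frac{m\langle\xi,v\rangle+\xi v}{m-1}.
\end{gather*}
The real numbers $|\Delta|,\Lambda_0,\Lambda_1$ depend only on $(\alpha,\beta)$. Since $\Db=\bar pq+|\xi|^2$, we have
\begin{equation}\label{eq:two}
\Db=\rho-2\beta\bar pJ,\qquad p\Db-2\beta|\xi|^2J=\rho q.
\end{equation}

The operator $\pi\omega_m\beta^mK(v)$ equals $WYv$ for $v\in\C_J$, and $2\beta WY\Lambda Z(v)$ for $v\in\C_J^\perp$. The expression of the divergence in the coordinates $(\alpha,\beta,J)$ therefore gives
\begin{equation}\label{eq:cyl}
\pi\omega_m\beta^m\Div K=\partial_\alpha(WY)+\partial_\beta(WY)J+2\sum_{k=1}^mD_k\big(WY\Lambda Z(e_k)\big).
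\end{equation}
Here the last sum is a divergence on the unit sphere: $D_k$ is the derivative at $s=0$ after replacing $J$ by the geodesic $J\cos s+e_k\sin s$ and $e_k$ by its velocity.

We have $\partial_\alpha Y+(\partial_\beta Y)J=2$. The operator $\partial_\alpha+J\partial_\beta$ sends $\log|\Delta|$ to $2\bar y\Db^{-1}$ and $\rho$ to $2p$. So the first two terms on the right of \eqref{eq:cyl} add up to $2WT_1$, where
\[
T_1:=1+mY\bar y\Db^{-1}-(m+1)\rho^{-1}Yp .
\]

Let $\xi_k:=\langle\xi,e_k\rangle$. Then $D_kJ=e_k$, $D_ke_k=-J$ and $D_kh=\xi_k$, whence
\begin{gather*}
D_kW=2(m+1)\beta\rho^{-1}\xi_kW,\qquad D_kY=-\beta e_k,\\
D_k\Lambda=\Lambda_1e_k,\qquad D_k\xi=-\xi_kJ-he_k.
\end{gather*}
In particular $D_k\xi_k=-h$ and $D_k(\xi e_k)=-\xi_kJe_k+h+J\xi$. Using \eqref{eq:rules}, we find
\[
\sum_k\xi_kZ(e_k)=|\xi|^2,\qquad\sum_ke_kZ(e_k)=2\xi,\qquad\sum_kD_k\big(Z(e_k)\big)=J\xi-mh .
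\]
Since $e_k\Lambda=\overline\Lambda e_k$, the Leibniz rule shows that the last term of \eqref{eq:cyl} is $2WT_2$, where
\[
T_2:=2(m+1)\beta\rho^{-1}|\xi|^2Y\Lambda-2\beta\overline\Lambda\xi+2\Lambda_1Y\xi+Y\Lambda J\xi-mhY\Lambda .
\]

We now group the terms of $T_1+T_2$. By \eqref{eq:two}, the two terms containing $\rho^{-1}$ add up to $-(m+1)Yq\Db^{-1}$. The two terms with the factor $m$ add up to $mYq\Db^{-1}$. Since $\overline\Lambda=-J\Delta^{-1}$ and $2\Lambda_1+\Lambda J=\overline\Lambda J=\Delta^{-1}$, the three terms ending in $\xi$ add up to
\[
(2\beta J+Y)\Delta^{-1}\xi=(2\beta J+Y)\xi\Db^{-1}.
\]
Finally, $Y(p-\xi)=\rho$ and $YJ+J\xi=\bar pJ$. Therefore
\begin{align*}
(T_1+T_2)\Db&=\Db-Yq+(2\beta J+Y)\xi\\
&=\Db-Y(p-\xi)+2\beta(YJ+J\xi)=\Db-\rho+2\beta\bar pJ,
\end{align*}
which is zero by \eqref{eq:two}.
\end{proof}

By Lemma \ref{L:div}, $\Div(Kf)=\sum_jK(v_j)\partial_{v_j}f$ for every $C^1$ function $f$. Evaluating this sum in the basis $1,J,e_1,\dots,e_m$, we get
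\begin{equation}\label{eq:divKf}
\Div(Kf)=2G(x,y)\Big(|\Delta|^m\,\thb f+\frac{|\Delta|^{m-2}}{m-1}\im(y)\,\Delta\,\TT_{x^\perp}f\Big).
\end{equation}

Next we control the singularities of $K$. Let $\|K\|$ be its norm as a bilinear map $M\times\A\to\A$.

\begin{Lem}\label{L:bound}
Fix $x\in M$. The function $\beta^m\|K\|$ is bounded on bounded sets at positive distance from $x$, and $\int_{|y-x|=\varepsilon}\|K\|\de\sigma$ stays bounded as $\varepsilon\to0$. In particular, $\|K\|$ is locally integrable on $M$.
\end{Lem}

\begin{proof}
The first claim is clear from the definition. Let $x\notin\R$. Since $\Delta_x(x)=0$ and $x^\perp=(x-y)^\perp$, both $|\Delta|$ and $|x^\perp|$ are $O(|y-x|)$ as $y\to x$. Hence $\|K\|=O(|y-x|^{-m-1})$, and the spheres have dimension $m+1$. If $x\in\R$, then $|\Delta|=|y-x|^2$ and $x^\perp=0$. Hence $\|K\|\le c\,\beta^{-m}|y-x|^{-1}$, and \eqref{eq:sphere} applies. Integrability near $x$ follows by integrating in $\varepsilon$. Elsewhere it follows from $\mathrm dV=\beta^m\de\alpha\de\beta\de J$.
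\end{proof}

We call a bounded open set $U\subset M$ \emph{admissible} if its boundary is Lipschitz and $\partial U\cap\R$ has length zero. We denote its outer unit normal by $\nu$. Integrals over $\partial U$ are understood as limits, as $\delta\to0$, of integrals over $\partial U\cap\{\beta>\delta\}$.

\begin{Lem}\label{L:stokes}
If $U$ is admissible, $f\in C^1(\overline U;\A)$ and $x\in M\setminus\overline U$, then
\[
\int_{\partial U}K(\nu)f\de\sigma=\int_U\Div(Kf)\de V.
\]
In particular, the limit defining the left hand side exists.
\end{Lem}

\begin{proof}
For $0<\varepsilon<\delta$ let $\eta:=\min\{1,(\beta-\delta)_+/\varepsilon\}$. The divergence theorem for the Lipschitz field $\eta Kf$ gives
\begin{equation}\label{eq:cut}
\int_{\partial U}\eta K(\nu)f\de\sigma=\int_U\eta\Div(Kf)\de V+\frac1\varepsilon\int_\delta^{\delta+\varepsilon}\Phi(\beta)\de\beta,
\end{equation}
where
\[
\Phi(\beta):=\int_\R\int_\su\chi_U(y)\,\beta^mK(x,y;J)f(y)\de J\de\alpha .
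\]
The integrand of $\Phi$ is bounded and vanishes for large $|\alpha|$. Let $\beta\to0$. If $\alpha\notin\overline U$, the integrand tends to $0$. If $\alpha\in U$, it tends to $(\pi\omega_m)^{-1}(\alpha-x)^{-1}Jf(\alpha)$, because $|\Delta_x(\alpha)|=|\alpha-x|^2$. This limit is odd in $J$. The remaining values of $\alpha$ form a null set, so $\Phi(\beta)\to0$ by dominated convergence. We conclude by letting first $\varepsilon\to0$ and then $\delta\to0$ in \eqref{eq:cut}, using Lemma \ref{L:bound}.
\end{proof}

We can now state the main result.

\begin{Thm}[Local Cauchy integral formula]\label{T:main}
Let $M$ be a hypercomplex subspace of $\A$ of dimension $m+2\ge4$, let $U\subset M$ be admissible and let $f\in C^1(\overline U;\A)$. Then, for every $x\in M\setminus\partial U$,
\begin{multline}\label{eq:main}
\chi_U(x)f(x)=\int_{\partial U}K(x,y;\nu(y))f(y)\de\sigma(y)\\
-2\int_UG(x,y)\Big(|\Delta|^m\,\thb f(y)+\frac{|\Delta|^{m-2}}{m-1}\im(y)\,\Delta\,\TT_{x^\perp}f(y)\Big)\de V(y),
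\end{multline}
where $\Delta=\Delta_x(y)$.
\end{Thm}

Some comments precede the proof.

\begin{Rem}\label{R:main}\
\begin{itemize}
\item[(i)] The set $U$ need not be circular and $f$ need not be a slice function. If $f$ is induced by a $C^1$ stem function, then $\TT f=0$, and the volume integral contains only $\thb f=\partial f/\partial y^c$.
\item[(ii)] The volume integral converges absolutely. So does the boundary integral if $\int_{\partial U}\beta^{-m}\de\sigma<\infty$. This is the case when, near each of its real points, $\partial U$ is $C^1$ and transversal to $\R$.
\item[(iii)] The Lipschitz condition is used only for the divergence theorem. If $f$ is $C^1$ near $\overline U$, it can be replaced by finiteness of the perimeter, with integration over the reduced boundary.
\item[(iv)] Unlike $C_y$, the kernel $K$ is not a slice function of $x$. This is forced by \eqref{eq:main} with $f=1$, since $\chi_U$ is not a slice function when $U$ is a small ball with nonreal center.
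\end{itemize}
\end{Rem}

\begin{proof}[Proof of Theorem \ref{T:main}]
For $x\notin\overline U$, combine Lemma \ref{L:stokes} and \eqref{eq:divKf}. Let $x\in U$, and let $B_\varepsilon$ be the ball with center $x$ and small radius $\varepsilon$. We claim that
\begin{equation}\label{eq:flux}
\int_{\partial B_\varepsilon}K(\nu)\de\sigma=\mathrm{id}_\A .
\end{equation}
Apply Lemma \ref{L:stokes} to the constant functions on $\{|y|<R\}\setminus\overline{B_\varepsilon}$. It shows that the integral in \eqref{eq:flux} equals the one over $\{|y|=R\}$, for all large $R$. On that sphere $\nu=y/R\in\C_J$, so
\[
K(\nu)=\frac1{\pi\omega_mR\,\beta^m}\Big(\frac{|\Delta_x(y)|}{|y-x|^2}\Big)^m(y-x)^{-1}y
=\frac{\mathrm{id}_\A+O(1/R)}{\pi\omega_mR\,\beta^m}
\]
uniformly in $y$. Letting $R\to\infty$ and using \eqref{eq:sphere}, we obtain \eqref{eq:flux}.

Now Lemma \ref{L:stokes} on $U\setminus\overline{B_\varepsilon}$, together with \eqref{eq:flux}, gives
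\[
\int_{\partial U}K(\nu)f\de\sigma-\int_{U\setminus\overline{B_\varepsilon}}\Div(Kf)\de V
=f(x)+\int_{\partial B_\varepsilon}K(\nu)\big(f(y)-f(x)\big)\de\sigma .
\]
By Lemma \ref{L:bound}, as $\varepsilon\to0$ the last integral tends to $0$ and the volume integral tends to the one over $U$. Formula \eqref{eq:divKf} completes the proof.
\end{proof}

Lemma \ref{L:twistor} yields the following consequence.

\begin{Cor}[Local Cauchy formula for slice regular functions]\label{C:regular}
Let $M$, $U$ and $f$ be as in Theorem \ref{T:main}. Assume that $f|_U$ is the restriction of a slice regular function, or of a function as in Lemma \ref{L:twistor}(ii). Then
\[
f(x)=\int_{\partial U}K(x,y;\nu(y))f(y)\de\sigma(y)\qquad\forall x\in U.
\]
\end{Cor}

For $M=\HH$ this is \eqref{eq:intro}. The second case covers the $C^1$ functions which are regular in the sense of \cite{GenStr07} on nonsymmetric slice domains. In general these have no slice regular extension to a circular set (cf.\ \cite{DRS,GenSto21}).

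We now show that the restriction on $m$ and the factor $|\im y|^{-m}$ are imposed by the problem.

\begin{Prop}\label{P:sharp}
Let $m\ge1$ and $x\in M\setminus\R$. Let $H(y;v)\in\End_\R(\A)$ be linear in $v\in M$ and continuous in $y\in M_x$. Assume that
\[
\int_{\partial B}H(y;\nu)P(y)\de\sigma=\chi_B(x)P(x)
\]
for all polynomials $P(y)=a_0+ya_1+y^2a_2$ with $a_0,a_1,a_2\in\A$, and all balls $B$ with $\overline B\cap\R=\emptyset$ and $x\notin\partial B$. Then $m\ge2$. Moreover, there is no open interval of values of $\alpha$ on which $\sup_{J\in\su}\beta^m\|H\|$ tends uniformly to $0$ as $\beta\to0$.
\end{Prop}

\begin{proof}
The field $HP$ has zero flux through the boundaries of balls with closure in $M_x$, so its mollifications are divergence free. Hence $\Div(HP)=0$ in $M_x$ as a distribution, and $HP$ has zero flux through the boundary of any bounded Lipschitz domain with closure in $M_x$. Constant $P$ give $\Div H=0$. The Leibniz rule then gives $\sum_jH(v_j)\partial_{v_j}P=0$ at every point $y_0=\alpha+\beta J$ of $M_x$. Choose first $P=\Delta_{y_0}a$, for which $\partial_vP(y_0)=2\beta Jv^\parallel a$, and then $P=ya$. We obtain
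\begin{equation}\label{eq:symbol}
H(J)=H(1)L_J,\qquad\sum_{k=1}^mH(e_k)L_{e_k}=0.
\end{equation}

Write $x=\phi_I(z)$ with $z$ in the open upper half plane $\C^+$. Let $O$ be an open disk centered at $z$ with closure in $\C^+$, and set $T_E:=\bigcup_{J\in E}\phi_J(O)$ for $E\subseteq\su$. Removing a small ball around $x$, we see that the flux of $H$ through $\partial T_\su$ is $\mathrm{id}_\A$.

Suppose $m=1$. Then $H(e_1)=0$ by \eqref{eq:symbol}. Let $E$ be an open arc of the circle $\su$ whose closure avoids $I$. The total flux of $H$ through $\partial T_E$ is zero, and so is the flux through its two flat ends. Hence the flux through $\partial T_E\cap\partial T_\su$ is zero. Letting $E$ increase to $\su\setminus\{I\}$, we get $\mathrm{id}_\A=0$, a contradiction.

For the second claim, define on $\C^+\setminus\{z\}$
\[
H_1:=\beta^m\int_\su H(\alpha+\beta J;1)\de J,\qquad H_2:=\beta^m\int_\su H(\alpha+\beta J;J)\de J .
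\]
Test $\Div H=0$ and $\Div(HL_y)=0$ against functions of $(\alpha,\beta)$. By \eqref{eq:symbol} we get, in the sense of distributions,
\[
\partial_\alpha H_1+\partial_\beta H_2=0,\qquad
\partial_\alpha(\alpha H_1+\beta H_2)+\partial_\beta(\alpha H_2-\beta H_1)=0 .
\]
Hence $\partial_\alpha H_2=\partial_\beta H_1$, and the matrix entries of $H_1-iH_2$ are holomorphic by Weyl's lemma. If they tend uniformly to $0$ along a real interval, they vanish identically by Schwarz reflection. But the flux of $(H_1,H_2)$ through $\partial O$ is the flux of $H$ through $\partial T_\su$, which is $\mathrm{id}_\A$.
\end{proof}

In dimension two we have the classical Cauchy kernel. Thus a kernel as in Proposition \ref{P:sharp} exists if and only if $\dim M\ne3$.

\section{Applications: series expansions}\label{S:series}

Corollary \ref{C:regular} allows us to carry out Szeg\H{o}'s classical construction of orthogonal expansions, starting from a nonsymmetric boundary.

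Let $m\ge2$ and let $U\subset M$ be a nonempty admissible set such that the measure $\mathrm d\lambda:=|\im y|^{-m}\de\sigma$ is finite on $\partial U$ (see Remark \ref{R:main}(ii)). The set $D:=\bigcup_{J\in\su}\phi_J^{-1}(U)$ is open, and $\Omega_D$ is the smallest circular subset of $Q_\A$ containing $U$. Let $\mathcal R(U)$ be the real vector space of slice regular functions on $\Omega_D$ whose restriction to $U$ belongs to $C^1(\overline U;\A)$. Put
\[
(f,g):=\int_{\partial U}\langle f,g\rangle\de\lambda,\qquad\|f\|:=(f,f)^{1/2}.
\]

Let $f=\II(F)\in\mathcal R(U)$ and $z_0\in D$. Since $U$ is open, there are $J\ne J'$ in $\su$ such that $\phi_J(z)$ and $\phi_{J'}(z)$ stay in a compact subset of $U$ for $z$ near $z_0$. Corollary \ref{C:regular} and the Cauchy--Schwarz inequality bound $f$ at these points by a fixed multiple of $\|f\|$. Moreover,
\[
F_2(z)=(J-J')^{-1}\big(f(\phi_J(z))-f(\phi_{J'}(z))\big),\qquad F_1(z)=f(\phi_J(z))-JF_2(z).
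\]
So for each compact $E\subset D$ there is $c_E>0$ such that
\begin{equation}\label{eq:eval}
\sup_E|F|\le c_E\|f\|\qquad\forall f\in\mathcal R(U).
\end{equation}
In particular $(\cdot,\cdot)$ is a scalar product. Since $F_2$ vanishes on $\R$, the Cauchy estimates give a bound of the same type for $F_2/\beta$. Writing $f(x)=F_1+\im(x)\,F_2/\beta$, we see that convergence in norm implies uniform convergence on compact subsets of $\Omega_D$.

As a subspace of $L^2(\lambda;\A)$, the space $\mathcal R(U)$ is separable. The Gram--Schmidt process gives an orthonormal sequence $g_k=\II(G_k)$ in $\mathcal R(U)$ with dense span. Apply Bessel's inequality to the real components of the map $f\mapsto F(z)$. By \eqref{eq:eval},
\[
\sum_k|G_k(z)|^2\le2c_E^2\dim\A\qquad\forall z\in E.
\]
By orthonormality, for every $a\in\A$ the series $\sum_k\langle g_k(y),a\rangle G_k(z)$ converges in $L^2(\lambda)$ for each fixed $z$, and in $L^2(E\times\partial U)$ for each compact $E\subset D$. By a diagonal argument, a subsequence of its partial sums converges in $L^2_{\mathrm{loc}}(D)$ for all $a$ and $\lambda$-almost every $y$. These sums are holomorphic stem functions, so the convergence is locally uniform and the limit is again a holomorphic stem function. Let $x\mapsto S_U(x,y)a$ be the slice regular function it induces, and set $S_U(x,y):=0$ for the exceptional $y$. Convergence in $L^2(\lambda)$ lets us integrate $S_U(x,y)f(y)$ term by term. This proves the following statement.

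\begin{Prop}\label{P:series}
Under the above assumptions, every $f\in\mathcal R(U)$ satisfies
\[
f(x)=\sum_{k=0}^{+\infty}(f,g_k)\,g_k(x)=\int_{\partial U}S_U(x,y)f(y)\de\lambda(y)\qquad\forall x\in\Omega_D,
\]
and the series converges uniformly on compact subsets of $\Omega_D$. The kernel $S_U(x,y)\in\End_\R(\A)$ is square integrable in $y$, and $S_U(\cdot,y)a$ is slice regular on $\Omega_D$ for all $y$ and $a$.
\end{Prop}

Like $C_y$ in \eqref{eq:GPR}, the kernel $S_U$ is slice regular and represents $f$ on all of $\Omega_D$ without an index. Unlike $C_y$ and $K$, it depends on $U$, and we do not have a closed form for it.

\begin{ex}
Let $\A=M=\HH$ and let $U$ be the ball with center $i$ and radius $r<1$. Its circular hull is $\Omega_D=\{\alpha+\beta I: I\in\su,\ \alpha^2+(\beta-1)^2<r^2\}$. For such $(\alpha,\beta)$, the set $E_z$ is the cap $\{\langle J,i\rangle>\tau\}$, where $\tau:=(\alpha^2+\beta^2+1-r^2)/(2\beta)\in(0,1)$. For the uniform measure we get
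\[
\Ind(\alpha+\beta I)=\frac{1-\tau}2\Big(1-\frac{1+\tau}2\,Ii\Big),
\]
which is invertible for the slice product on $\Omega_D$. Thus Theorem \ref{T:index} and Proposition \ref{P:series} both recover a function which is slice regular near $\overline{\Omega}_D$ from its values on $\partial U$, even at $-i$ and however small $r$ is.

The kernel $K$ simplifies at the center of a ball. On $\{|y-x|=r\}$, with the notation of the proof of Lemma \ref{L:div}, we have $\nu^\parallel=p/r$ and $\nu^\perp=-\xi/r$. The second identity in \eqref{eq:two} then turns Corollary \ref{C:regular} into the mean value formula
\[
f(x)=\frac1{4\pi^2r^5}\int_{|y-x|=r}\frac{(\bar y-\bar x)\,\Delta_x(y)\,(\bar y-x^\parallel)}{|\im y|^2}\,f(y)\de\sigma(y).
\]
It holds for every center $x\in\HH$, real or not, and every $r>0$ such that $f$ is slice regular near the closed ball.
\end{ex}

\end{document}
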